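\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp extinction rates for the Stefan problem]{A short proof of sharp extinction rates\\ for the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Fioravanti, Ros-Oton and Torres-Latorre for the ice near a point of extinction in the one-phase Stefan problem. It uses only Duhamel's formula, the maximum principle and classical interior estimates. It also removes the loss in the exponents: in every dimension $n\geq2$, and with no symmetry assumption, the ice lies between two balls whose radii are constant multiples of the radial melting rate.

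One of the lemmas also yields their theorem that the free boundary is $C^1$ away from the top singular stratum.
\end{abstract}

\maketitle

\section{Introduction}

In the one-phase Stefan problem, ice at temperature zero melts in contact with warmer water. The time integral $u$ of the temperature solves
\begin{equation}\label{eq:stefan}
u_t-\Delta u=-\chi_{\{u>0\}},\qquad u\geq0,\qquad u_t\geq0,\qquad u_t>0\ \text{ in }\{u>0\},
\end{equation}
and the ice is the contact set $\{u=0\}$; see \cite{Duv73,FRS24}.\footnote{The last condition in \eqref{eq:stefan} says that the water has positive temperature. It is not displayed in \cite{FRT26}, but it is used there, in the proof of Lemma 6.2. Without it, the stationary solution $|x|^2/(2n)$ would violate every lower bound for the ice.}
Two classical facts describe the free boundary $\p\{u>0\}$:
\begin{itemize}
\item It is locally a Lipschitz graph $\{t=\Gamma(x)\}$ \cite{Caf78}.
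\item Each of its points is either \emph{regular} or \emph{singular}, and around a regular point it is a $C^\infty$ hypersurface \cite{Caf77,KN77,KN78,Bla06}.
\end{itemize}
Here a free boundary point, say $(0,0)$, is called singular if
\begin{equation}\label{eq:blowup}
u(x,t)=p(x)+o(|x|^2+|t|),\qquad p(x)=\tfrac12Ax\cdot x,\quad A\geq0,\quad\operatorname{tr}A=1.
\end{equation}
It belongs to the stratum $\Sigma_m$ if $\dim\ker A=m$. At a point of $\Sigma_0$ a piece of ice disappears, and we want to know its size at time $t$ before extinction.

The radial solutions constructed in \cite{HV97,AHV01,HR19} have radius comparable to
\[
\ell_2(t):=\sqrt t\,e^{-\sqrt{|\log t|/2}},\qquad\quad
\ell_n(t):=\sqrt t\,|\log t|^{-\frac1{n-2}}\quad(n\geq3).
\]
Kriventsov and Weiss \cite{KW26} recently treated all radial solutions, with one or two phases. They showed that the radius is $(c_n+o(1))\ell_n(t)$ if $n\geq3$, and $\ell_2(t)\exp(o(|\log t|^{1/2}))$ if $n=2$. Without symmetry, the first upper and lower bounds are due to Fioravanti, Ros-Oton and Torres-Latorre \cite{FRT26}. The purpose of this paper is to prove their theorems by an elementary argument, which turns out to give the sharp rates.

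\subsection{The 2D case}

The main theorem of \cite{FRT26} is the following statement with the exponent $\frac12$ replaced by $\frac12+\delta$ in the inner bounds for the ice and by $\frac12-\delta$ in the outer ones, for any $\delta>0$. It is therefore contained in ours.

\begin{thm}\label{thm:2D}
Let $u$ solve \eqref{eq:stefan} in $Q_1\subset\R^{2+1}$, with $(0,0)\in\Sigma_0$. There are $c,C>0$ such that, near the origin and for $x\neq0$,
\[
\Big\{t<-|x|^2e^{C|\log|x||^{1/2}}\Big\}\subset\{u=0\}\subset\Big\{t<-|x|^2e^{c|\log|x||^{1/2}}\Big\}.
\]
Moreover, near the origin and for small $t>0$,
\[
\p\{u(\cdot,-t)>0\}\subset\Big\{\sqrt t\,e^{-C|\log t|^{1/2}}<|x|<\sqrt t\,e^{-c|\log t|^{1/2}}\Big\}.
\]
\end{thm}

In \cite{FRT26}, the outer bound rests on the modulus of continuity of $u_t$ from \cite{CF79} and on the frequency formula and second blow-ups of \cite{FRS24}. The inner bound requires a boundary Harnack type principle, eigenvalue estimates for self-similar solutions, and an iteration over scales. We need none of these. Both bounds come from one scalar equation, in three steps.
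\begin{enumerate}
\item At each fixed time, the elliptic Harnack inequality shows that the ice is comparable to a ball centered at the origin.
\item Up to a caloric function, $u-p$ is the heat potential of the ice, and it vanishes on the half-line $\{x=0,\ t\leq0\}$. This is an integral equation for the size of the ice.
\item An explicit barrier shows that the errors in this equation are negligible. What remains is a first order ODE, up to constant factors.
\end{enumerate}

The closest precedent for the second step is \cite{KW26}. There the temperature of a radial solution is written as a heat potential and evaluated on the interface, which leads to an integro-differential equation for the radius; the authors trace this reduction to work of Li, Lin, Weiss and Xie on a Bernoulli problem. We apply the same idea to $u$ instead of the temperature, and at the center instead of on the interface. Then neither the velocity nor the regularity of the interface enters, and the first step can take the place of symmetry.

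Keeping track of one constant gives the exact radial rate. This refinement is not needed for Theorem \ref{thm:2D}.

\begin{prop}\label{prop:2D}
Let $u$ be as in Theorem \ref{thm:2D}. Then, near the origin and for small $t>0$,
\[
B_{c\,\ell_2(t)}\subset\{u(\cdot,-t)=0\}\subset B_{C\ell_2(t)}.
\]
\end{prop}

\subsection{Higher dimensions}

The proof of Theorem \ref{thm:2D} covers all dimensions at once.

\begin{thm}\label{thm:nD}
Let $n\geq3$, and let $u$ solve \eqref{eq:stefan} in $Q_1\subset\R^{n+1}$, with $(0,0)\in\Sigma_0$. There are $c,C>0$ such that, near the origin and for small $t>0$,
\[
B_{c\,\ell_n(t)}\subset\{u(\cdot,-t)=0\}\subset B_{C\ell_n(t)}.
\]
\end{thm}

This improves \cite[Theorem 1.3]{FRT26}, where the inner and outer radii are $c\sqrt t\,e^{-|\log t|^\delta}$ and $C\ell_n(t)|\log t|^{\delta}$.

\subsection{Global regularity of the free boundary}

The barrier of the third step works in every stratum $\Sigma_m$ with $m\leq n-2$. This lets us recover \cite[Theorem 1.4]{FRT26} as well.

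\begin{thm}\label{thm:C1}
Let $u$ solve \eqref{eq:stefan} in an open set $U\subset\R^{n+1}$ containing no point of $\Sigma_{n-1}$. Then the free boundary in $U$ is locally a $C^1$ graph $\{t=\Gamma(x)\}$.
\end{thm}

The two classical facts above are used only for this last theorem.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notation and recalls two linear estimates. Section \ref{sec:shape} compares the ice with a ball, and Section \ref{sec:equation} derives the integral equation and a rough lower bound. In Section \ref{sec:rates} we solve the equation and deduce the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}

We take $n\geq2$, and write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, $Q_r=Q_r(0,0)$, and $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. Positive constants $c,C$ may depend on $u$ and change from line to line. The notation $f\asymp g$ means $cg\leq f\leq Cg$, and $f\sim g$ means $f/g\to1$.

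Since the right-hand side of \eqref{eq:stefan} is bounded, $u$ and $\nabla u$ are continuous and $u_t$ is locally integrable. In $\{u>0\}$ the solution is smooth and its derivatives are caloric.

Except in Lemma \ref{lem:barrier} and in the proof of Theorem \ref{thm:C1}, we assume that $(0,0)\in\Sigma_0$. Then $p(x)\geq\kappa|x|^2$ for some $\kappa>0$, so \eqref{eq:blowup} forces $|x|^2=o(t)$ at the zeros $(x,-t)$ of $u$. Replacing $u$ by $r^{-2}u(rx,r^2t)$ only affects the constants in our statements. We may thus assume that $u$ is defined in $Q_2$ and that
\[
\Lambda_t:=\{x\in B_2:u(x,-t)=0\}\subset\overline B_{\sqrt t/2}\qquad\text{for }0\leq t\leq1.
\]
As $u_t\geq0$, the compact sets $\Lambda_t$ increase with $t$ and contain the origin. Their outer radius satisfies
\[
\lambda(t):=\max_{x\in\Lambda_t}|x|=o(\sqrt t).
\]

\subsection{Linear estimates}

We will use Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT01} in the following form: if $v\geq0$ and $|\Delta v|\leq\eps$ in the connected set $B_3\setminus\overline B_1$, then
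\begin{equation}\label{eq:harnack}
\max_{\p B_2}v\leq C_n\Big(\min_{\p B_2}v+\eps\Big).
\end{equation}
We also use the local maximum principle \cite[Chapter VI]{Lie96}: if $v\geq0$ and $v_t-\Delta v\leq0$ in $Q_{2r}$, then $\esssup_{Q_r}v\leq C_nr^{-n-2}\int_{Q_{2r}}v$.

The latter applies to (mollifications of) $u_t$, because $(\p_t-\Delta)u_t=-\p_t\chi_{\{u>0\}}\leq0$ in distributions. By \eqref{eq:blowup}, it gives
\begin{equation}\label{eq:small}
\esssup_{Q_r}u_t\leq Cr^{-n-2}\int_{B_{2r}}\big(u(x,0)-u(x,-4r^2)\big)\,dx\longrightarrow0\quad\text{as }r\to0.
\end{equation}

\section{The shape of the contact set}\label{sec:shape}

In this section we show that the inner and outer radii of the ice are comparable. Finer information on small contact sets, in related elliptic problems, comes from the classification of global solutions; see \cite{ESW22,CKM26}. The weaker statement that we need has a direct proof, whose last step is a variant of Caffarelli's nondegeneracy argument \cite{Caf77}.

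\begin{prop}\label{prop:round}
There is $c_0\in(0,1)$ such that $B_{c_0\lambda(t)}\subset\Lambda_t$ for all small $t>0$.
\end{prop}

\begin{proof}
We may assume $\lambda=\lambda(t)>0$. In $B_3$, set
\[
v(x)=\lambda^{-2}u(\lambda x,-t),\qquad w=p-v.
\]
For some $\eps=\eps(t)$ tending to $0$ with $t$, we have
\[
w\geq-\eps\ \text{ and }\ \Delta w\geq-\eps\ \text{ in }B_3,\qquad|\Delta w|\leq\eps\ \text{ in }B_3\setminus\overline B_1.
\]
The first inequality follows from $u(\cdot,-t)\leq u(\cdot,0)$ and \eqref{eq:blowup}. The others follow from \eqref{eq:small} and $\Delta u=\chi_{\{u>0\}}+u_t$, since $v>0$ outside $\overline B_1$. (The distributional bound $\Delta u\leq1+\eps$ holds at every time, by continuity of $u$.)

By the definition of $\lambda$, the function $v$ vanishes at some point of $\p B_1$, and there $w=p\geq\kappa$. The maximum principle gives $\max_{\p B_2}w\geq\kappa-\eps$. Applying \eqref{eq:harnack} to $w+\eps$, we find $c_0\in(0,1)$ such that, for small $t$,
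\[
w\geq2c_0\quad\text{on }\p B_2.
\]

Now let $|z|\leq c_0$, and consider $v(x)-p(x-z)$ in $B_2$. It is subharmonic in $\{v>0\}$, because $u_t\geq0$, and it is nonpositive on $\{v=0\}$. On $\p B_2$, since $0\leq A\leq I$,
\[
v(x)-p(x-z)\leq-w(x)+Ax\cdot z\leq-2c_0+2|z|\leq0.
\]
Hence $v(x)\leq p(x-z)$ in $B_2$, and taking $x=z$ gives $v(z)=0$.
\end{proof}

After a further rescaling, we assume that the conclusion holds for all $t\in(0,1]$.

\section{An integral equation for the ice}\label{sec:equation}

We measure the ice in two ways:
\[
\mu(t):=-t\int_{\Lambda_t}G_t(y,t)\,dy,\qquad
N(t):=\frac1t\int_0^t\int_{\Lambda_{t+\sigma}}G(y,\sigma)\,dy\,d\sigma.
\]
Since $-tG_t=(\frac n2-\frac{|y|^2}{4t})G$ and $|y|^2\leq t/4$ on $\Lambda_t$, we have $0\leq\mu\leq1$ and, by Proposition \ref{prop:round},
\begin{equation}\label{eq:mu}
\mu(t)\asymp t^{-n/2}|\Lambda_t|\asymp\big(\lambda(t)/\sqrt t\big)^n\longrightarrow0\quad\text{as }t\to0.
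\end{equation}
To estimate $N$, define on $[0,1]$
\[
\phi(z):=z\log(e/z)\quad\text{if }n=2,\qquad\quad\phi(z):=z^{2/n}\quad\text{if }n\geq3.
\]
We have $\int_{B_r}G(y,\sigma)\,dy\asymp\min\{1,(r^2/\sigma)^{n/2}\}$. For $r\leq\sqrt t$, the average of this quantity over $\sigma\in(0,t)$ is comparable to $\phi((r/\sqrt t)^n)$. As $B_{c_0\lambda(t)}\subset\Lambda_{t+\sigma}\subset\overline B_{\lambda(2t)}$, we get
\begin{equation}\label{eq:N}
c\,\phi(\mu(t))\leq N(t)\leq C\phi(\mu(2t))\qquad\text{for }t\leq\tfrac12.
\end{equation}

\subsection{The equation}

A second relation between $N$ and $\mu$ expresses the fact that the origin stays frozen until time $0$.

\begin{prop}\label{prop:equation}
Let
\[
b(t):=\int_0^t\mu(s)\,\frac{ds}s,\qquad
E(t):=t+\int_0^1\min\Big\{\frac st,\frac ts\Big\}\,\mu(s)\,\frac{ds}s.
\]
Then $b$ is finite, and $N(t)=b(t)+O(E(t))$ for $t\leq\frac14$.
\end{prop}

\begin{proof}
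We have $(\p_t-\Delta)(u-p)=\chi_{\{u=0\}}$. By Duhamel's formula,
\[
u(x,-t)-p(x)=\int_t^1\int_{\Lambda_s}G(x-y,s-t)\,dy\,ds+h(x,-t),
\]
where $h$ is caloric in $Q_1$ and bounded. The left-hand side vanishes at $x=0$. Therefore
\[
\Psi(t):=\int_t^1\int_{\Lambda_s}G(y,s-t)\,dy\,ds=-h(0,-t)
\]
is smooth on $[0,\frac12]$. Splitting the integrals at $s=2t$,
\[
\Psi(t)-\Psi(0)=tN(t)-\int_0^{2t}\!\!\int_{\Lambda_s}G(y,s)\,dy\,ds
+\int_{2t}^1\!\int_{\Lambda_s}\big(G(y,s-t)-G(y,s)\big)\,dy\,ds.
\]
By \eqref{eq:mu}, the first integral is at most $C\int_0^{2t}\mu\,ds\leq CtE(t)$. In the second one,
\[
G(y,s-t)-G(y,s)=-tG_t(y,s)+O(t^2s^{-n/2-2}),
\]
so it equals $t\int_{2t}^1\mu\,\frac{ds}s+O(tE(t))$. We also have $\int_t^{2t}\mu\,\frac{ds}s\leq2E(t)$, and $\Psi(t)-\Psi(0)=t\Psi'(0)+O(t^2)$. Dividing by $t$,
\[
\Psi'(0)=N(t)+\int_t^1\mu(s)\,\frac{ds}s+O(E(t)).
\]
By \eqref{eq:mu} and \eqref{eq:N}, both $E(t)$ and $N(t)$ tend to $0$ with $t$. Hence $\Psi'(0)=\int_0^1\mu\,\frac{ds}s$, and substituting this value proves the claim.
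\end{proof}

\subsection{A rough lower bound}

To absorb the error $E$ we must know that $N$ is not too small. This follows from a power lower bound for the temperature. Bounds of this kind are obtained from self-similar solutions in \cite{FRS24,FRT26}, and from an explicit radial subsolution in \cite{KW26}. We use an explicit subsolution too.

Given $(0,0)\in\Sigma_m$, write $x=(\bar x,\bar y)\in\ker A\times(\ker A)^\perp$, so that $\bar y=x$ when $m=0$. Let $\rho:=(|x|^4+t^2)^{1/4}$. In the next lemma, $u$ may be defined for $t\leq0$ only, or for both signs of $t$.

\begin{lem}\label{lem:barrier}
Let $(0,0)\in\Sigma_m$ with $m\leq n-2$, and let $\delta\in(0,1)$. There are $c,r>0$ such that $u>0$ and $u_t\geq c\rho^{1/2}$ in $\{|\bar y|\geq\delta\rho\}\cap\{0<\rho<r\}$.
\end{lem}

\begin{proof}
Let $\Phi=|\bar y|^{1/2}-\eps\rho^{1/2}$. Where $\bar y\neq0$ we have
\[
\Delta|\bar y|^{1/2}=\tfrac12\big(n-m-\tfrac32\big)|\bar y|^{-3/2}\geq\tfrac14\rho^{-3/2},\qquad
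\big|(\p_t-\Delta)\rho^{1/2}\big|\leq C_n\rho^{-3/2},
\]
the second estimate by homogeneity. Fix $\eps\leq\frac12\sqrt\delta$ so small that $\Phi$ is subcaloric there.

On $\{\Phi\geq0\}$ we have $|\bar y|\geq\eps^2\rho$, hence $p\geq c\rho^2$. By \eqref{eq:blowup}, $u>0$ in $\{\Phi\geq0,\ 0<\rho\leq r\}$ for some $r>0$. Thus $u_t$ is positive and caloric in this set, and by compactness $u_t\geq c\Phi$ on $\{\Phi\geq0,\ \rho=r\}$. Since $u_t\geq0$, the maximum principle gives $u_t\geq c\Phi$ in $\{\Phi>0,\ \rho<r\}$. Finally, $\Phi\geq\frac12\sqrt\delta\,\rho^{1/2}$ where $|\bar y|\geq\delta\rho$.
\end{proof}

We return to the case $(0,0)\in\Sigma_0$.

\begin{lem}\label{lem:rough}
For small $t>0$ we have $N(t)\geq ct^{1/4}$.
\end{lem}

\begin{proof}
Fix $t$, and define for $(x,s)\in\overline{Q_{\sqrt t}}$
\[
v(x,s)=u(x,s)-u(x,s-t)+\int_{-t}^s\int_{\Lambda_{t-\sigma}}G(x-y,s-\sigma)\,dy\,d\sigma.
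\]
Then $v\geq0$, $v(0,0)=tN(t)$, and $v_s-\Delta v=\chi_{\{u=0\}}\geq0$. Lemma \ref{lem:barrier} with $\delta=\frac12$ gives $u_t\geq ct^{1/4}$ on $\p B_{\sqrt t}\times[-2t,0]$. Hence $v\geq ct^{5/4}$ on the lateral boundary of $Q_{\sqrt t}$.

Let $\psi(x,s)$ be the caloric function in $Q_1$ equal to $1+s$ on the parabolic boundary. Comparing $v$ with $ct^{5/4}\psi(x/\sqrt t,s/t)$, we get $tN(t)\geq ct^{5/4}\psi(0,0)$, and $\psi(0,0)>0$.
\end{proof}

\section{Extinction rates}\label{sec:rates}

\subsection{Solving the equation}

From now on $t>0$ is small and $\tau:=|\log t|$.

\begin{prop}\label{prop:ode}
We have $b\asymp\phi(\mu)$. Consequently,
\[
\log\frac t{\lambda(t)^2}\asymp\tau^{1/2}\quad\text{if }n=2,\qquad\quad
\frac{\lambda(t)^2}t\asymp\tau^{-\frac2{n-2}}\quad\text{if }n\geq3.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} We show that the error $E$ is negligible. Let
\[
F(t):=t+\int_0^1\min\Big\{1,\frac ts\Big\}\,\mu(s)\,\frac{ds}s.
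\]
This function is increasing and satisfies
\[
\max\{b,E\}\leq F\leq b+E,\qquad F(t)\leq2F(t/2),\qquad t^2F''=-\mu\ \text{ a.e.}
\]
Proposition \ref{prop:equation} gives $N\leq CF$. So $F\geq ct^{1/4}$ by Lemma \ref{lem:rough}, and $\phi(\mu)\leq CF$ by \eqref{eq:N}. Since $z/\phi(z)\to0$ as $z\to0$, the bounded function $\eta:=\mu/F$ tends to $0$ with $t$.

Regard $t^{-1/2}F$ as a function of $\tau$. It tends to $+\infty$, and for large $\tau$ it is convex, because
\[
\frac{d^2}{d\tau^2}\big(t^{-1/2}F\big)=t^{-1/2}\big(\tfrac14F+t^2F''\big)=t^{-1/2}F\,\big(\tfrac14-\eta\big).
\]
It is therefore eventually increasing in $\tau$. It follows that $F(s)\leq C(s/t)^{1/2}F(t)$ for $t\leq s\leq1$, while $F(s)\leq F(t)$ for $s\leq t$. Inserting $\mu=\eta F$ in the definition of $E$,
\begin{equation}\label{eq:E}
\frac{E(t)}{F(t)}\leq Ct^{3/4}+C\int_0^1\min\Big\{\frac st,\frac ts\Big\}^{1/2}\eta(s)\,\frac{ds}s\longrightarrow0\quad\text{as }t\to0.
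\end{equation}
Hence $N\sim b\sim F$. By \eqref{eq:N},
\[
c\,\phi(\mu(t))\leq b(t)\leq2F(t/2)\leq CN(t/2)\leq C\phi(\mu(t)).
\]

\emph{Step 2.} We integrate, using $db/d\tau=-\mu$ and \eqref{eq:mu}.

If $n\geq3$, then $\mu\asymp b^{n/2}$, so $\frac d{d\tau}b^{1-n/2}\asymp1$. Thus $\lambda^2/t\asymp\mu^{2/n}\asymp b\asymp\tau^{-2/(n-2)}$.

If $n=2$, put $L:=\log(1/b)$. From $b\asymp\mu\log(1/\mu)$ we get $L\sim\log(1/\mu)$, and so
\begin{equation}\label{eq:L}
\frac{dL}{d\tau}=\frac\mu b\asymp\frac1L.
\end{equation}
Thus $L\asymp\tau^{1/2}$, and $\log(t/\lambda^2)\sim\log(1/\mu)\sim L$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:2D} and \ref{thm:nD}]
We have $B_{c_0\lambda(t)}\subset\Lambda_t\subset\overline B_{\lambda(t)}$. Together with Proposition \ref{prop:ode}, this gives Theorem \ref{thm:nD}. For $n=2$ it gives
\[
\sqrt t\,e^{-C|\log t|^{1/2}}<c_0\lambda(t)\leq\lambda(t)<\sqrt t\,e^{-c|\log t|^{1/2}},
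\]
and hence the second assertion of Theorem \ref{thm:2D}.

For the first one, let $x\neq0$ be small and let $T>0$ be the least $t$ with $x\in\Lambda_t$. Then $u(x,-t)=0$ exactly when $t\geq T$, and $T\to0$ as $x\to0$. The two outer terms in the last display are continuous in $t$, so $|x|$ lies between their values at $t=T$. That is, $\log(T/|x|^2)\asymp|\log T|^{1/2}$. This implies $|\log T|\asymp|\log|x||$, and therefore $\log(T/|x|^2)\asymp|\log|x||^{1/2}$.
\end{proof}

The exact rate in the plane requires the leading coefficient in \eqref{eq:N}.

\begin{proof}[Proof of Proposition \ref{prop:2D}]
By \eqref{eq:L}, $\eta(s)\leq C(1+|\log s|)^{-1/2}$ on $(0,1]$. Then \eqref{eq:E} gives $E\leq C\tau^{-1/2}b\leq C\mu$, so that $b=N+O(\mu)$.

Let $V(t)=|\Lambda_t|$. As $V\asymp\lambda^2\asymp t\mu$, the definition of $\mu$ gives $V/(4\pi t)=\mu\,(1+O(\mu))$. Write
\[
tN(t)=\int_0^t\int_{\Lambda_t}G(y,\sigma)\,dy\,d\sigma+R(t),\qquad
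0\leq R(t)\leq\int_0^t\frac{V(t+\sigma)-V(t)}{4\pi\sigma}\,d\sigma.
\]
In the double integral, the range $\sigma<\lambda^2$ contributes $O(V)$, and for $\sigma>\lambda^2$ we have $G=(4\pi\sigma)^{-1}(1+O(\lambda^2/\sigma))$. So it equals $\frac V{4\pi}(\log(t/\lambda^2)+O(1))$, and
\[
b=\mu\big(\log(1/\mu)+O(1)\big)+R/t.
\]
By \eqref{eq:L}, $\log(1/\mu)=L+\log L+O(1)$. Dividing by $b$,
\begin{equation}\label{eq:sharp}
1=\frac{dL}{d\tau}\,\big(L+\log L+O(1)\big)+\frac R{tb}.
\end{equation}

The last term is small on average. Indeed, $\int_t^{2t}(V(s+\sigma)-V(s))\,ds\leq\sigma V(4t)$ for $\sigma\leq2t$, so $\int_t^{2t}R\leq tV(4t)$ and
\[
\int_t^{2t}\frac{R(s)}{s\,b(s)}\,\frac{ds}s\leq\frac{V(4t)}{t\,b(t)}\leq C\,\frac{\eta(4t)F(4t)}{F(t)}\leq C\tau^{-1/2}.
\]
We sum over dyadic intervals and integrate \eqref{eq:sharp} in $\tau$. Since $L\asymp\tau^{1/2}$, we obtain
\[
\tau=\tfrac12L^2+L\log L+O(\tau^{1/2})=\tfrac12(L+\log L)^2+O(\tau^{1/2}).
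\]
Hence $\log(1/\mu)=\sqrt{2\tau}+O(1)$, that is, $\lambda\asymp\ell_2$. Proposition \ref{prop:round} concludes the proof.
\end{proof}

Finally, we pass from Lemma \ref{lem:barrier} to the regularity of $\Gamma$. This step follows \cite[Proposition 6.4]{FRT26}, with an auxiliary function of the type introduced by Caffarelli.

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Locally $\{u>0\}=\{t>\Gamma(x)\}$, with $\Gamma$ Lipschitz and smooth around regular points. It suffices to show that if $(0,0)\in\Sigma_m$, $m\leq n-2$, then the Lipschitz constant of $\Gamma$ in $B_\delta$ tends to $0$ with $\delta$. Indeed, $\Gamma$ is then differentiable everywhere, and $\nabla\Gamma$ vanishes and is continuous at singular points.

Let $r$ be small, $|e|=1$, and $(x_0,t_0)\in\{u>0\}\cap\{\rho<r\}$. In $Q:=Q_r(x_0,t_0)$ we have $\rho\leq3r$. By \eqref{eq:blowup} and interior gradient estimates, $u\leq C_0r^2$ and $|\nabla u|\leq C_0r$ in $\overline Q$. With $\gamma=\frac1{2(2n+1)}$, the function
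\[
v=Kr^{3/2}u_t-\frac{\gamma r}{C_0}\,\p_eu-u+2\gamma\big(|x-x_0|^2+t_0-t\big)
\]
is caloric in $Q\cap\{u>0\}$. At the free boundary $u$ and $\nabla u$ vanish, so $\liminf v\geq0$ there. On the part of the parabolic boundary of $Q$ where $u>0$,
\[
v\geq Kr^{3/2}u_t-u+\gamma r^2.
\]
Where $|\bar y|^2\leq\gamma r^2$, this is nonnegative because $u\leq\frac12\gamma r^2+o(r^2)$. Elsewhere $u_t\geq cr^{1/2}$ by Lemma \ref{lem:barrier}, so it is nonnegative for $K=C_0/c$. The maximum principle gives $v(x_0,t_0)\geq0$, and thus
\[
|\nabla u|\leq Cr^{1/2}u_t\quad\text{in }\{u>0\}\cap\{\rho<r\},
\]
with $C$ independent of $r$. So in the convex set $\{\rho<r\}$, the solution is nondecreasing in every direction $(\xi,\sigma)$ with $\sigma\geq Cr^{1/2}|\xi|$. Therefore $\Gamma$ has Lipschitz constant at most $Cr^{1/2}$ in some ball around $0$. Letting $r\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{CKM26}

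\bibitem[AHV01]{AHV01} D. Andreucci, M. A. Herrero, J. J. L. Vel\'azquez, \textit{The classical one-phase Stefan problem: a catalogue of interface behaviours}, Surveys Math. Indust. \textbf{9} (2001), 247--337.

\bibitem[Bla06]{Bla06} A. Blanchet, \textit{On the singular set of the parabolic obstacle problem}, J. Differential Equations \textbf{231} (2006), 656--672.

\bibitem[Caf77]{Caf77} L. Caffarelli, \textit{The regularity of free boundaries in higher dimensions}, Acta Math. \textbf{139} (1977), 155--184.

\bibitem[Caf78]{Caf78} L. Caffarelli, \textit{Some aspects of the one-phase Stefan problem}, Indiana Univ. Math. J. \textbf{27} (1978), 73--77.

\bibitem[CF79]{CF79} L. Caffarelli, A. Friedman, \textit{Continuity of the temperature in the Stefan problem}, Indiana Univ. Math. J. \textbf{28} (1979), 53--70.

\bibitem[CKM26]{CKM26} C. Collins, I. Kim, S. Munoz, \textit{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509 (2026).

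\bibitem[Duv73]{Duv73} G. Duvaut, \textit{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris \textbf{276} (1973), 1461--1463.

\bibitem[ESW22]{ESW22} S. Eberle, H. Shahgholian, G. S. Weiss, \textit{The structure of the regular part of the free boundary close to singularities in the obstacle problem}, arXiv:2204.03337 (2022).

\bibitem[FRS24]{FRS24} A. Figalli, X. Ros-Oton, J. Serra, \textit{The singular set in the Stefan problem}, J. Amer. Math. Soc. \textbf{37} (2024), 305--389.

\bibitem[FRT26]{FRT26} G. Fioravanti, X. Ros-Oton, C. Torres-Latorre, \textit{Extinction rates for nonradial solutions to the Stefan problem}, Trans. Amer. Math. Soc. (2026), doi:10.1090/tran/9630. Statement numbers refer to arXiv:2504.06971.

\bibitem[GT01]{GT01} D. Gilbarg, N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

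\bibitem[HR19]{HR19} M. Had\v{z}i\'c, P. Rapha\"el, \textit{On melting and freezing for the 2D radial Stefan problem}, J. Eur. Math. Soc. \textbf{21} (2019), 3259--3341.

\bibitem[HV97]{HV97} M. A. Herrero, J. J. L. Vel\'azquez, \textit{On the melting of ice balls}, SIAM J. Math. Anal. \textbf{28} (1997), 1--32.

\bibitem[KN77]{KN77} D. Kinderlehrer, L. Nirenberg, \textit{Regularity in free boundary problems}, Ann. Sc. Norm. Sup. Pisa \textbf{4} (1977), 373--391.

\bibitem[KN78]{KN78} D. Kinderlehrer, L. Nirenberg, \textit{The smoothness of the free boundary in the one-phase Stefan problem}, Comm. Pure Appl. Math. \textbf{31} (1978), 257--282.

\bibitem[KW26]{KW26} D. Kriventsov, G. S. Weiss, \textit{A complete classification of singularities for radial solutions of the Stefan problem}, arXiv:2610.05434 (2026).

\bibitem[Lie96]{Lie96} G. M. Lieberman, \textit{Second Order Parabolic Differential Equations}, World Scientific, 1996.

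\end{thebibliography}

\end{document}
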